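\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{An elementary proof of Alexandrov's theorem for rank-one convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hirsch proved that rank-one convex functions have second derivatives almost everywhere. We give a short proof that uses only Rademacher's theorem and basic properties of Lebesgue measure. No elliptic estimate is needed: the map sending the contact point of a paraboloid to its vertex is Lipschitz, with a constant independent of the opening, and this forces almost every point to be a contact point.
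\end{abstract}
\maketitle

\section{Introduction}
This note gives an elementary proof of the following result of Hirsch \cite[Proposition 1.1]{Hirsch}.

\begin{proposition}\label{prop}
Let $\Omega\subset\R^{m\times n}$ be open and let $f\colon\Omega\to\R$ be rank-one convex. Then $f$ is twice differentiable at a.e.\ $x\in\Omega$: it is differentiable at $x$, and there is a symmetric linear map $H$ such that
\begin{equation}\label{e.taylor}
f(x+h)=f(x)+Df(x)\cdot h+\tfrac12\,h\cdot Hh+o(|h|^2)\qquad\text{as }h\to0 .
\end{equation}
\end{proposition}

Here \emph{rank-one convex} means convex on each segment in $\Omega$ whose direction is a matrix of rank one. We identify $\R^{m\times n}$ with $\R^d$, $d=mn$. The standard basis vectors $e_1,\dots,e_d$ are then rank-one matrices, so $f$ is \emph{separately convex}, that is, convex on each segment in $\Omega$ parallel to some $e_i$.

\begin{remark}
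Only separate convexity will be used. After a linear change of variables, the proof therefore also covers rank-one convex functions on symmetric matrices, or on any other subspace spanned by rank-one matrices. Thus we recover the extensions noted in \cite{Hirsch}. We also obtain that the gradient is itself differentiable a.e., see \eqref{e.grad}.
\end{remark}

Hirsch observes that $f$ is a viscosity subsolution of the Laplace equation and invokes Lin's $W^{2,\epsilon}$ estimate \cite{Lin} to touch $f$ from above by a paraboloid at a.e.\ point. He then bounds the increments of the gradient at such points and differentiates it by an argument of Mal\'y \cite{Maly}. A second proof, on the full matrix space, is due to Cassese \cite{Cassese}, who proves the deeper fact that $D^2f$ is a measure and applies the differentiation theory of $BV$ functions. One of his ingredients is a contact estimate for smooth subharmonic functions, obtained from a Jacobian bound and the area formula.

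We keep Hirsch's outline. The simplification is that \emph{the gradient bound at contact points already implies that almost every point is a contact point}. This takes one paragraph (Lemma \ref{lem.contact}(ii)) and replaces Lin's estimate. It requires no viscosity solutions, mollification, Jacobians or iteration. Unlike the estimates in \cite{Lin,Cassese}, it gives no decay rate for the set of untouched points, but the proposition does not need one.

\section{Proof}
Let $f$ be separately convex on an open set $\Omega\subset\R^d$. We work with the right partial derivatives
\[
g_i(x)=\lim_{t\downarrow0}\frac{f(x+te_i)-f(x)}{t},\qquad g=(g_1,\dots,g_d),
\]
which exist at \emph{every} point of $\Omega$. A convex function of one variable is the integral of its right derivative. Hence, for $x\in\Omega$ and small $h$,
\begin{equation}\label{e.path}
f(x+h)-f(x)=\sum_{i=1}^d\int_0^{h_i}g_i\bigl(x+(h_1,\dots,h_{i-1},t,0,\dots,0)\bigr)\,dt .
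\end{equation}

\subsubsection*{Ingredient 1: a bound from above controls the slopes}\,

\noindent Estimates of the following kind are well known, see Ball, Kirchheim and Kristensen \cite{BKK} and \cite[Lemma 2.1]{Hirsch}.

\begin{lemma}\label{lem.slope}
Let $\overline B_{2r}(x)\subset\Omega$ and $p\in\R^d$. If $f(z)\le f(x)+p\cdot(z-x)+M$ for all $z\in\overline B_{2r}(x)$, then
\[
|g(z)-p|\le 2^d\sqrt d\;\frac Mr\qquad\text{for all }z\in\overline B_r(x).
\]
\end{lemma}

\begin{proof}
After translating and subtracting an affine function, we have $x=0$, $f(0)=0$, $p=0$ and $f\le M$ on $\overline B_{2r}$. For $|z|\le2r$, convexity in each variable in turn gives
\[
0=2^df(0)\le\sum_{\sigma\in\{\pm1\}^d}f(\sigma_1z_1,\dots,\sigma_dz_d)\le f(z)+(2^d-1)M .
\]
So $f$ oscillates by at most $2^dM$ on $\overline B_{2r}$. For $|z|\le r$ it remains to note that
\[
f(z)-f(z-re_i)\le r\,g_i(z)\le f(z+re_i)-f(z).\qedhere
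\]
\end{proof}

On a closed coordinate cube in $\Omega$, the function $f$ is bounded above by its largest value at a corner. The lemma with $p=0$ thus shows that $g$ is locally bounded, and so $f$ is continuous by \eqref{e.path}.

\subsubsection*{Ingredient 2: almost every point is a contact point}\,

\noindent The proposition is local and invariant under translations and dilations. We may therefore assume $\overline B_5\subset\Omega$ and prove it a.e.\ in $B_1$. For $A\in\{1,2,\dots\}$, let $E_A$ be the set of $x\in\overline B_1$ for which there is a \emph{vertex} $y\in\overline B_1$ with
\begin{equation}\label{e.contact}
f(z)-\tfrac A2|z-y|^2\le f(x)-\tfrac A2|x-y|^2\qquad\text{for all }z\in\overline B_5 .
\end{equation}
Since $f$ is continuous, the pairs $(x,y)$ in question form a compact set. Hence $E_A$ is compact.

Comparing the measure of contact points with that of their vertices is the Alexandrov--Bakelman--Pucci method, in the form used by Cabr\'e \cite{Cabre} and Savin \cite{Savin}. Trudinger \cite{Trudinger} used the Alexandrov maximum principle to touch subsolutions almost everywhere, and Mooney \cite{Mooney} generates new contact points from the set not yet touched. In our situation all we need is that an $L$-Lipschitz map $T\colon S\subset\R^d\to\R^d$ satisfies
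\begin{equation}\label{e.image}
|T(S)|\le(\sqrt d\,L)^d\,|S| ,
\end{equation}
where $|\cdot|$ is outer Lebesgue measure. To see this, cover $S$ by cubes: the part of $S$ in a cube of side $s$ is mapped into a cube of side $\sqrt d\,Ls$.

\begin{lemma}\label{lem.contact}
Let $C=2^{d+1}\sqrt d$.
\begin{itemize}
\item[(i)] If $x\in E_A$ has vertex $y$, then $y=x-g(x)/A$ and
\begin{equation}\label{e.cone}
|g(z)-g(x)|\le CA\,|z-x|\qquad\text{for all }z\in\overline B_1 .
\end{equation}
\item[(ii)] The sets $E_A$ cover almost all of $B_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $p=A(x-y)$, inequality \eqref{e.contact} reads
\[
f(z)\le f(x)+p\cdot(z-x)+\tfrac A2|z-x|^2\qquad\text{for all }z\in\overline B_5 .
\]
For $0<r\le2$ we have $\overline B_{2r}(x)\subset\overline B_5$, and Lemma \ref{lem.slope} with $M=2Ar^2$ gives $|g-p|\le CAr$ on $\overline B_r(x)$. Letting $r\to0$ yields $g(x)=p$, and taking $r=|z-x|$ yields \eqref{e.cone}.

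(ii) By (i), the vertex map $T_A(x)=x-g(x)/A$ is $(1+C)$-Lipschitz on $E_A$, \emph{whatever the value of $A$}. By inner regularity, it suffices to show that every nonempty compact subset $K$ of the Borel set $B_1\setminus\bigcup_AE_A$ is null. Put
\[
\delta_A=\bigl(2\osc(f,\overline B_5)/A\bigr)^{1/2},\qquad U_A=\{x:0<\dist(x,K)\le\delta_A\},
\]
and take $A$ so large that $\delta_A<\dist(K,\partial B_1)$. Given $y\in K$, let $x$ maximize $f-\frac A2|\cdot-y|^2$ over $\overline B_5$. Comparison with the value at $y$ gives $|x-y|\le\delta_A$. Thus $x\in B_1$, so $x$ belongs to $E_A$ and has vertex $y$. In particular $x\notin K$, and hence $x\in U_A$. This proves $K\subset T_A(E_A\cap U_A)$, and by \eqref{e.image}
\[
|K|\le\bigl(\sqrt d\,(1+C)\bigr)^d\,|U_A| .
\]
As $A\to\infty$, the bounded sets $U_A$ decrease to the empty set. Therefore $|K|=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]\,

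\emph{Step 1: $g$ is differentiable a.e.\ in $B_1$.}
\smallskip

This follows from Lemma \ref{lem.contact} and Stepanov's theorem. For completeness we give Mal\'y's argument \cite{Maly}, with cones as in \cite{Hirsch}. Fix $i$ and $A$ with $E_A\neq\emptyset$, and for $z\in B_1$ set
\[
w^-(z)=\sup_{x\in E_A}\bigl(g_i(x)-CA|z-x|\bigr),\qquad w^+(z)=\inf_{x\in E_A}\bigl(g_i(x)+CA|z-x|\bigr).
\]
By \eqref{e.cone} we have $w^-\le g_i\le w^+$ in $B_1$, with equality on $E_A\cap B_1$. Both $w^-$ and $w^+$ are Lipschitz, so by Rademacher's theorem they are differentiable at a.e.\ $x\in E_A\cap B_1$. At such a point $w^+-w^-$ has a minimum, so their differentials agree and $g_i$ is differentiable too. Lemma \ref{lem.contact}(ii) completes the step.
\medskip

\emph{Step 2: $f$ is twice differentiable wherever $g$ is differentiable.}
\smallskip

Suppose that, for some $d\times d$ matrix $H$,
\begin{equation}\label{e.grad}
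g(x+h)=g(x)+Hh+o(|h|).
\end{equation}
Inserting this into \eqref{e.path} gives
\[
f(x+h)=f(x)+g(x)\cdot h+\frac12\sum_iH_{ii}h_i^2+\sum_{j<i}H_{ij}h_ih_j+o(|h|^2).
\]
Running through the coordinates in reverse order gives the same formula with $j>i$ in place of $j<i$. Hence $H$ is symmetric, $Df(x)=g(x)$, and \eqref{e.taylor} holds.
\end{proof}

\end{document}
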